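\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\ex}{ex}
\newcommand{\CP}{\textsc{C-Planarity Testing}}
\newcommand{\SYNC}{\textsc{Synchronized Planarity}}

\title{Flat C-Planarity and Synchronized Planarity in $O(n\log n)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \CP{} problem asks whether a graph with a hierarchy of vertex clusters has a planar drawing in which the clusters are properly nested disks and no edge crosses a cluster boundary needlessly. Da Lozzo, Eppstein, Goodrich, and Gupta solved it for embedded flat instances in $O(2^{4\omega+\log\omega}n+n^2)$ time, given a carving decomposition of the dual of width $\omega$. The best bound known for general instances, due to Fink and Rutter, is $O(n+d\Delta)$. Here $d$ counts the crossings between edges and cluster boundaries, and $\Delta$ is the largest number of crossings on one boundary. This bound is quadratic already in the flat case.

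We give a deterministic $O(n+d\log\Delta)$-time algorithm. In particular, flat instances can be tested in $O(n\log n)$ time, with or without a prescribed embedding and with no restriction on width, face size, or connectivity. The result follows from an $O(m\log m)$-time algorithm for \SYNC{}, which also solves \textsc{Atomic Embeddability} and \textsc{Connected SEFE} in near-linear time.
\end{abstract}

\section{Introduction}

Networks often come with a hierarchical grouping of their vertices, which a good drawing should display. A \emph{clustered graph}, or \emph{c-graph}, $\mathcal C(G,\mathcal T)$ consists of a simple graph $G$ and a rooted tree $\mathcal T$ whose leaves are the vertices of $G$. Each inner node $\mu$ of $\mathcal T$ is a \emph{cluster}, and $V_\mu$ is the set of leaves below it. We assume that no cluster has another cluster as its only child, so $\mathcal T$ has $O(n)$ nodes, where $n=|V(G)|$. The c-graph is \emph{flat} if the non-root clusters partition $V(G)$.

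A \emph{c-planar drawing} is a planar drawing of $G$ together with a closed disk for each cluster $\mu$, containing exactly the vertices in $V_\mu$. The disks must have disjoint boundaries and be nested as in $\mathcal T$, and each edge may cross each boundary at most once. The \CP{} problem asks whether such a drawing exists. For an \emph{embedded} c-graph, the cyclic order of the edges around each vertex is prescribed as well.

Let $d_\mu$ be the number of edges with exactly one endpoint in $V_\mu$, and put
\[
d=\sum_\mu d_\mu,\qquad \Delta=\max\{2,\max_\mu d_\mu\}.
\]
Every c-planar drawing has exactly $d$ crossings between edges and cluster boundaries.

The problem goes back to Lengauer~\cite{Len} and to Feng, Cohen, and Eades~\cite{FCE}. For a long time only special cases were known to be tractable, such as connected clusters~\cite{CDFPP,Dah,FCE} and embedded flat c-graphs with faces of size at most five~\cite{DF}. Fulek and T\'oth~\cite{FT} gave the first polynomial-time algorithm, which takes $O((n+d)^8)$ time. Bl\"asius, Fink, and Rutter~\cite{BFR} obtained $O((n+d)^2)$ by introducing the more general \SYNC{} problem. Fink and Rutter~\cite{FR} refined this to $O(n+d\Delta)$ using dynamic SPQR-trees. To our knowledge, this is the best bound so far.

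\subparagraph{Motivations and contributions.}
Da Lozzo, Eppstein, Goodrich, and Gupta~\cite{DEGG} parameterized the embedded problem by the carving-width $\omega$ of the dual of $G$. Their algorithm for flat c-graphs takes $O(2^{4\omega+\log\omega}n+n^2)$ time if a carving decomposition is supplied, and the last term becomes $n^3$ otherwise. The algorithms of~\cite{BFR,FR} need no width parameter, but their bounds are also quadratic for flat c-graphs, where $d$ and $\Delta$ can both be linear in $n$. We remove both the parameter and the quadratic term.

\begin{theorem}\label{th:main}
\CP{} can be solved in $O(n+d\log\Delta)$ time for every $n$-vertex c-graph, embedded or not. In particular, it can be solved in $O(n\log n)$ time for flat c-graphs.
\end{theorem}

For a positive instance we also compute, within the same time, an embedding of $G$ and the order of the crossings along every cluster boundary. This output has size $\Theta(n+d)$, so for that task our bound is optimal up to the logarithmic factor.

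Theorem~\ref{th:main} follows from a result on \SYNC{}. That problem, defined in Section~\ref{se:prelim}, asks for a planar embedding in which given pairs of vertices, called \emph{pipes}, have opposite cyclic orders of edges. The previous bounds were $O(m^2)$~\cite{BFR} and $O(m\Delta)$~\cite{FR}.

\begin{theorem}\label{th:sync}
\SYNC{} can be solved in $O(m+D\log\Delta)\subseteq O(m\log m)$ time, where $m$ is the size of the instance, $D$ is the sum of the degrees of its pipes, and $\Delta\ge2$ is the largest such degree (or $2$, if that is larger).
\end{theorem}

The algorithm of~\cite{BFR} may spend time proportional to the degree of a pipe and lower that degree by only one. We avoid this by keeping every component in the form of a \emph{cone}, that is, a forest plus one vertex. A cone expresses the constraints caused by a cutvertex and those caused by separation pairs in the same way. One main operation then suffices: join two cones along a pipe, and split the result into cones again. If the pipe has degree $k$ and each of the two cones is at most $\lambda$ edges away from being a bundle of parallel edges, this operation can be performed in $O(\lambda)$ time with static SPQR-trees. The pipes it creates have degree at most $k-\lambda/4$, which pays for the work.

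Several ingredients come from earlier papers. The trees in our cones are the embedding trees of Bl\"asius and Rutter~\cite{BRpq}. Joining two cutvertices is an idea of Carmesin~\cite{Car} and of Fulek and T\'oth~\cite{FT}, which we use in the combinatorial form of~\cite{BFR}. From~\cite{BFR} we also take the treatment of a bundle whose two ends are matched to each other, and the use of degree minus three as a measure of progress. Akitaya, Fulek, and T\'oth~\cite{AFT} obtained an $O(m\log m)$ bound for the more restricted problem of recognizing weak embeddings, also by expanding pipes while leaving heavy parts untouched. What is new here is the normal form and the two estimates that it allows, Lemmas~\ref{le:progress} and~\ref{le:time}.

Section~\ref{se:algorithm} presents the algorithm, Section~\ref{se:embedding} shows how to construct a solution, and Section~\ref{se:related} lists consequences for other problems.

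\section{Definitions and Preliminaries}\label{se:prelim}

\subparagraph{Graphs and embeddings.}
Except for the underlying graph of a c-graph, our graphs may have parallel edges. They have no loops. A \emph{rotation} at a vertex is a cyclic order $\sigma$ of its edges, and $\overline\sigma$ is the reverse order. An \emph{embedding} is a choice of rotations at all vertices that is realized by a planar drawing. It does not record the relative positions of the components.

Suppose that an edge $e$ with no parallel copy joins two vertices with rotations $(e,A)$ and $(e,B)$. Contracting $e$ \emph{splices} these rotations into $(A,B)$. The rotations form an embedding before the contraction if and only if they do afterwards. Two disjoint edge sets \emph{alternate} in a rotation if it contains edges $e,f,e',f'$ in this cyclic order, with $e,e'$ in one set and $f,f'$ in the other.

\subparagraph{Blocks and skeletons.}
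The \emph{SPQR-tree} of a block with at least three edges is a tree of graphs called \emph{skeletons}. A skeleton is a cycle (type S), a pair of vertices joined by at least three edges (type P), or a simple $3$-connected graph (type R). Each edge of the block is a \emph{real} edge of exactly one skeleton. The other skeleton edges form \emph{twin pairs}, one for each edge of the tree. Gluing the skeletons along the twin pairs and deleting the twins gives back the block.

No two S-skeletons and no two P-skeletons are adjacent, and this makes the tree unique. Parallel edges of the block lie in a common P-skeleton. The skeletons containing a vertex $x$ form a subtree, whose edges are the twin pairs incident to $x$. We regard a block with at most two edges as a single S-skeleton.

Blocks and SPQR-trees have linear total size. They can be computed in linear time, as can an embedding of a planar graph~\cite{GM,HT73,HT74}. We use the following standard description of all embeddings; see~\cite{BRpq,DT}.

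\begin{theorem}\label{th:spqr}
A choice of rotations is an embedding of a graph if and only if:
\begin{enumerate}[(i)]
\item no two blocks alternate at any vertex, and
\item the skeletons of each block have embeddings such that, at each vertex $x$, the rotation restricted to the block is obtained by splicing the rotations at the copies of $x$ along the twin pairs.
\end{enumerate}
An S-skeleton has one embedding. The embeddings of a P-skeleton are the pairs of opposite rotations. A planar R-skeleton has two embeddings, which are mirror images.
\end{theorem}

\subparagraph{Synchronized planarity.}
An instance consists of a graph, a set of Boolean variables, and a set of equations $\xi\oplus\xi'=c$ with $c\in\{0,1\}$. Each vertex is of one of three kinds.
\begin{itemize}
\item A \emph{matched} vertex belongs to exactly one \emph{pipe} $(u,v,\varphi)$. Here $u\ne v$, and $\varphi$ is a bijection from the edges at $u$ to the edges at $v$. The rotations must satisfy $\sigma_v=\overline{\varphi(\sigma_u)}$. We call $u$ and $v$ \emph{partners}, and their common degree is the \emph{degree} of the pipe.
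\item A \emph{rigid} vertex has a reference rotation and a variable, which it may share with other vertices. It must have the reference rotation if the variable is $0$, and the reverse one otherwise.
\item A \emph{free} vertex is unconstrained.
\end{itemize}
A \emph{solution} is an embedding and an assignment of the variables that satisfy all these conditions and all equations. Two instances are \emph{equivalent} if both or neither have a solution. The problem of~\cite{BFR} is the case without equations, with one variable for each of its Q-constraints.

To \emph{simplify} an instance, apply the following rules. They preserve equivalence and take linear time.
\begin{itemize}
\item Replace each rigid vertex of degree $k\ge4$ by a path of $k-2$ rigid vertices of degree $3$. These keep its variable, and their reference rotations splice to its reference rotation.
\item Replace each pipe of degree $3$ by making its two vertices rigid, with a common new variable and with reference rotations that satisfy the pipe.
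\item Make all vertices of degree at most $2$ free, and discard isolated vertices.
\end{itemize}
Afterwards, rigid vertices have degree $3$ and pipes have degree at least $4$.

\subparagraph{Cones.}
A \emph{cone} is a connected graph with a distinguished vertex, the \emph{apex}, whose removal leaves a nonempty forest. The vertices of the forest are the \emph{nodes}, its edges are the \emph{tree edges}, and the edges at the apex are the \emph{spokes}. We require that a node of degree at most $2$ has no tree edge. The \emph{degree} of the cone is the degree of its apex. A cone with a single node is \emph{trivial}.

Contracting each tree to a vertex turns every block of a cone into a bundle of parallel edges. Theorem~\ref{th:spqr} therefore gives the following.

\begin{observation}\label{ob:cone}
A choice of rotations is an embedding of a cone if and only if the spokes of no two trees alternate at the apex and, for each tree, the order of its spokes at the apex is the reverse of the splice of the rotations at its nodes. In particular, any rotations at the nodes extend to an embedding.
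\end{observation}

A node is \emph{heavy} if no other node of its cone $C$ has more spokes. Let $\lambda(C)$ be the number of spokes that are not incident to a fixed heavy node. Thus $\lambda(C)=0$ exactly when $C$ is trivial. For an integer $k$, write $\ex(k)=\max\{k-3,0\}$.

\begin{lemma}\label{le:cone}
Let $C$ be a cone of degree $k$, and let $\lambda=\lambda(C)$.
\begin{enumerate}[(a)]
\item The sum of $\ex(\deg p)$ over all nodes $p$ is at most $\ex(k)$.
\item Every node has degree at most $k-\lambda/2$.
\item Any two distinct nodes $p,q$ satisfy $\deg p+\deg q\le k+2$.
\item There are at most $\lambda+1$ nodes, and hence at most $\lambda$ tree edges.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Nodes of degree at most $2$ contribute nothing. Any other tree, with $t$ nodes and $s$ spokes, has degree sum $s+2(t-1)$. It contributes $s-t-2\le\ex(s)$. Now use $\ex(s)+\ex(s')\le\ex(s+s')$.

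(b) A node with exactly one tree edge has at least two spokes, so there are at least two spokes beyond each tree edge. If $p$ has $s$ spokes and $t$ tree edges, then $s+2t\le k$ and $s\le k-\lambda$. Hence $s+t\le k-\lambda/2$.

(c) If $p$ and $q$ lie in the same tree, disregard the first edge of the path from $p$ to $q$ at $p$, and its last edge at $q$. The remaining edges at $p$ and at $q$ lead to pairwise disjoint nonempty sets of spokes.

(d) Delete a heavy node and its spokes. Root each remaining tree at the former neighbor of that node if there is one, and arbitrarily otherwise. View the $\lambda$ remaining spokes as leaves. Every node has at least two children, unless it is a root whose only child is a leaf. So at most $\lambda$ nodes remain.
\end{proof}

\subsection{Relationship between C-Planarity and Synchronized Planarity}

The next reduction is from~\cite{BFR}, and it builds on the cd-tree of~\cite{BRcd}. We include a proof in order to cover embedded c-graphs.

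\begin{lemma}\label{le:reduction}
Let $\mathcal C(G,\mathcal T)$ be a c-graph with $O(n)$ edges, embedded or not. In $O(n+d)$ time one can construct an instance of \SYNC{} that has a solution if and only if $\mathcal C$ is c-planar. The instance has one pipe of degree $d_\mu$ for each non-root cluster $\mu$, and no other pipes.
\end{lemma}

\begin{proof}
For each cluster $\mu$, create a graph $G_\mu$ with one vertex for each neighbor of $\mu$ in $\mathcal T$. Each edge $ab$ of $G$ defines a path from $a$ to $b$ in $\mathcal T$. For each cluster $\mu$ on this path, add to $G_\mu$ a copy of $ab$ joining the two neighbors of $\mu$ on the path. There are $|E(G)|+d$ copies in total, and we find them by walking up $\mathcal T$ from $a$ and $b$.

If $\nu$ is the parent of a cluster $\mu$, then the vertex $\nu$ of $G_\mu$ and the vertex $\mu$ of $G_\nu$ are incident to copies of the same $d_\mu$ edges. Match them by a pipe. The remaining vertices are those of $G$. If $\mathcal C$ is embedded, make them rigid, with the prescribed rotations and one common variable. Otherwise leave them free.

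Consider a c-planar drawing on the sphere. Contract the disk of each child cluster of $\mu$ to a point, and do the same with the exterior of the disk of $\mu$ if $\mu$ is not the root. This gives an embedding of $G_\mu$, and these embeddings satisfy the pipes.

Conversely, given a solution, draw each $G_\mu$ on its own sphere. For each pipe, remove small disks around its two vertices and glue the boundaries so that copies of the same edge meet. This is possible because the rotations are opposite. The spheres are glued along a tree, so the result is a sphere. Put the point at infinity in the part that comes from the root. The gluing curves are then the cluster boundaries of a c-planar drawing. If the common variable is $1$, reflect the drawing.
\end{proof}

\section{A Near-Linear Algorithm for Synchronized Instances}\label{se:algorithm}

A simplified instance is \emph{normal} if every component is a cone with a matched apex, every node of degree at least $4$ is matched, and every node of degree $3$ is rigid. A \emph{source} is a pipe between two apexes. Our algorithm makes the instance normal, and then removes pipes until only equations remain.

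\subparagraph{Basic operations.}
The first operation, \emph{split}, applies to a union $K$ of components of a simplified instance. It rejects the instance if $K$ is not planar. Otherwise it replaces $K$ by cones as follows.
\begin{enumerate}[(1)]
\item For each vertex $x$ of $K$, build a graph $C_x$ with apex $x$. It has a node $x_\beta$ for each skeleton $\beta$ that contains $x$, in any block. Each twin pair incident to $x$ gives a tree edge between the two corresponding nodes. Each real edge of $\beta$ incident to $x$ gives a spoke from $x$ to $x_\beta$. Thus the edges at the apex correspond to the edges at $x$ in $K$, and the apex keeps the constraint of $x$. The edges at $x_\beta$ correspond to the edges at $x$ in $\beta$.
\item For each P-skeleton $\beta$ with vertices $x$ and $y$, match $x_\beta$ and $y_\beta$ by the pipe that pairs the two copies of each edge of $\beta$. For each R-skeleton $\beta$, make all the nodes $x_\beta$ rigid, with a common new variable and with the reference rotations of one embedding of $\beta$.
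\item Simplify, and suppress each node of degree $2$ that has a tree edge. Each $C_x$ is now a cone.
\item Delete each cone $C_x$ whose apex is not matched, keeping all variables and equations.
\begin{itemize}
\item If $x$ is rigid and $C_x$ is trivial, its node is rigid too. Add the equation stating that the two rotations are opposite.
\item If $x$ is free, delete also the pipes at the nodes of $C_x$. Match each node of a surviving cone that loses its partner to the center of a new star of the same degree. The center is the apex of the star.
\end{itemize}
\end{enumerate}

\begin{lemma}\label{le:split}
A split takes time linear in the size of $K$. It either rejects correctly or produces an equivalent instance. If the components outside $K$ satisfy the conditions for being normal, the new instance is normal.
\end{lemma}

\begin{proof}
The trees of $C_x$ correspond to the blocks at $x$. The constraints added in step~(2) say precisely that the rotations at the nodes form embeddings of the skeletons. This remains true if all these rotations are reversed. Hence Observation~\ref{ob:cone} and Theorem~\ref{th:spqr} show that rotations at the vertices of $K$ form an embedding if and only if they extend to embeddings of the graphs $C_x$ that satisfy the new constraints. Step~(3) does not affect this.

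Consider step~(4). If $x$ is rigid and $C_x$ is trivial, the new equation holds exactly when $C_x$ is embedded. If $x$ is rigid and $C_x$ is not trivial, its nodes have degree at most $2$ by Lemma~\ref{le:cone}(b), and both rotations at $x$ give embeddings. If $x$ is free, any rotations at the nodes of $C_x$ extend to $x$. These nodes can then follow their partners or variables, and a pipe between two deleted cones can be given any order. A star imposes no constraint either. So step~(4) preserves equivalence.

The time bound and normality follow from the construction.
\end{proof}

Now let $(u,v,\varphi)$ be a source, and let $C^-$ and $C^+$ be the cones with apexes $u$ and $v$. Their \emph{join} $K$ is obtained by deleting $u$ and $v$ and fusing each spoke $e$ of $C^-$ with $\varphi(e)$ into one \emph{cross edge}. The nodes keep their constraints. The next lemma is essentially the lemma of~\cite{BFR} on bipartite graphs.

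\begin{lemma}\label{le:join}
Rotations at the nodes of $C^-$ and $C^+$ form an embedding of $K$ if and only if they extend to embeddings of the two cones that satisfy the source. An extension can be found in time linear in the size of $K$.
\end{lemma}

\begin{proof}
Given embeddings of the cones, remove small disks around $u$ and $v$ and glue the two spheres. This embeds $K$.

Conversely, take an embedding of $K$, and assume first that $K$ is connected. Contract each tree to a vertex. This gives an embedded bipartite graph with sides $A^-$ and $A^+$. Inside each face, draw a fan of auxiliary edges from one corner at a vertex of $A^-$ to all corners at other vertices of $A^-$. Two consecutive neighbors of a vertex of $A^+$ share a face, so the auxiliary edges connect $A^-$. Choose a spanning tree of $A^-$ among them.

The boundary of a thin neighborhood of this tree is a simple closed curve that crosses each cross edge exactly once. After undoing the contractions, it separates the nodes of $C^-$ from those of $C^+$ and meets no tree edge. Shrinking either side of the curve to a point gives the required embeddings. The order of the crossings is found by walking around the spanning tree.

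If $K$ is disconnected, concatenate the cyclic orders obtained for its components. Trees in different components then do not alternate, and Observation~\ref{ob:cone} applies.
\end{proof}

The second operation, \emph{exchange}, replaces the two cones of a source by their join $K$, and then splits $K$. By Lemmas~\ref{le:split} and~\ref{le:join}, it either rejects correctly or turns a normal instance into an equivalent normal instance. The free vertices of $K$ have degree at most $2$, so no stars are created. The source disappears, all other pipes stay, and the new pipes come from the P-skeletons of $K$ with at least four edges.

The third operation, \emph{bypass}, removes a trivial cone with apex $u$ and node $p$. Such a cone only says that $\sigma_p=\overline{\sigma_u}$. There are two cases.
\begin{itemize}
\item The vertices $u$ and $p$ have partners $u'$ and $p'$ outside the cone. Delete the cone, and replace the two pipes by one pipe between $u'$ and $p'$ whose bijection is the composition of the two old ones. The three reversals compose to one reversal, so the instance is equivalent.
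\item The vertices $u$ and $p$ are matched to each other. The bijection $\varphi$ is then a permutation of the spokes, and we need a cyclic order that is invariant under $\varphi$. One exists if and only if all cycles of $\varphi$ have the same length. Indeed, a permutation preserving a cyclic order is a cyclic shift. Conversely, if $e_1,\dots,e_r$ represent cycles of equal length, then $e_1,\dots,e_r,\varphi(e_1),\dots,\varphi(e_r),\dots$ is an invariant order. Reject if the lengths differ, and otherwise delete the cone and its pipe.
\end{itemize}
A bypass of a cone of degree $k$ takes $O(k)$ time, preserves normality, and lowers the number of pipes of degree $k$ by one.

\subparagraph{Algorithm~1.}
\begin{enumerate}[(1)]
\item Simplify the instance and split its whole graph.
\item While a cone remains, bypass a trivial cone if there is one, and otherwise exchange an arbitrary source.
\item Accept if and only if the equations are satisfiable.
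\end{enumerate}

Step~(2) can always proceed. If no cone is trivial, then every node has smaller degree than its apex, by Lemma~\ref{le:cone}(b). Since all apexes are matched, a pipe of maximum degree is a source.

The analysis rests on the next two lemmas. In both, we exchange a source $(u,v,\varphi)$ of degree $k\ge4$ between nontrivial cones $C^-$ and $C^+$ with join $K$, and we put
\[
\lambda=\max\{\lambda(C^-),\lambda(C^+)\}.
\]
Note that $1\le\lambda\le k$.

\begin{lemma}\label{le:progress}
The degrees $z_1,\dots,z_r$ of the pipes created by the exchange satisfy
\[
\sum_{i=1}^r(z_i-3)\le k-3
\qquad\text{and}\qquad
z_i\le k-\lambda/4\quad\text{for all }i.
\]
\end{lemma}

\begin{proof}
Each new pipe matches a node of $C_p$ with a node of $C_q$, for two distinct vertices $p,q$ of $K$. Apply Lemma~\ref{le:cone}(a) first to the new cones, and then to $C^-$ and $C^+$. This gives
\[
2\sum_{i=1}^r(z_i-3)\le\sum_{p\in V(K)}\ex(\deg p)\le2(k-3).
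\]

For the second claim, Lemma~\ref{le:cone}(b) applied to $C_p$ and $C_q$ gives $z_i\le\min\{\deg p,\deg q\}$. Assume without loss of generality that $\lambda=\lambda(C^-)$. If $p$ or $q$ is a node of $C^-$, then $z_i\le k-\lambda/2$, again by Lemma~\ref{le:cone}(b). Otherwise both are nodes of $C^+$, and Lemma~\ref{le:cone}(c) gives
\[
z_i\le (k+2)/2\le 3k/4\le k-\lambda/4. \qedhere
\]
\end{proof}

We store a normal instance as follows. Each edge has a record for each of its two ends, which points to the record of the vertex at that end. At a matched vertex, an edge end also points to the corresponding edge end at the partner. Each vertex knows its degree, its cone, and its constraint. Each cone has a list of its nodes. Each node has a list of its tree edges and a doubly linked list of its spokes, with its length. An apex has no edge list of its own.

\begin{lemma}\label{le:time}
The exchange can be performed in $O(\lambda)$ time.
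\end{lemma}

\begin{proof}
By Lemma~\ref{le:cone}(d), the two cones have $O(\lambda)$ nodes and tree edges. Scan the nodes to find heavy nodes $x$ of $C^-$ and $y$ of $C^+$. Let $H$ be the set of cross edges between $x$ and $y$. There are at most $2\lambda$ other cross edges. We list them by scanning the spokes of the nodes other than $x$ and $y$ and following $\varphi$, and we unlink their halves from the spoke lists of $x$ and $y$. What remains in these two lists represents $H$.

If $|H|\le4$, then $K$ has size $O(\lambda)$, and we build and split it directly. Otherwise, let $K^\circ$ be $K$ with all but four edges of $H$ omitted. This graph has size $O(\lambda)$, and it is planar if and only if $K$ is. The four remaining edges of $H$ are real edges of a P-skeleton $\beta$ with vertices $x$ and $y$. The skeletons of $K$ are those of $K^\circ$, with the omitted edges added to $\beta$.

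Consequently, the split of $K$ is obtained from that of $K^\circ$ as follows. For each omitted edge, add a spoke $xx_\beta$ to $C_x$ and a spoke $yy_\beta$ to $C_y$, and pair these two spokes in the pipe between $x_\beta$ and $y_\beta$.

These spokes and their pairing are already in memory. An omitted edge is stored as a spoke $xu$ and a spoke $yv$, paired by the pipe between $u$ and $v$. We therefore reuse the record of $u$ for $x_\beta$ and the record of $v$ for $y_\beta$. We hand the list of omitted spokes of $x$ over to $x_\beta$, and that of $y$ to $y_\beta$, in constant time. The records of $x$ and $y$ become apexes. The omitted spokes keep their ends at $x$ and $y$, so the pointers between those ends and the partners of $x$ and $y$ stay valid. All remaining work concerns $O(\lambda)$ records and the pointers to them.
\end{proof}

\subparagraph{Proof of Theorem~\ref{th:sync}.}
Every operation of Algorithm~1 either rejects correctly or preserves equivalence. Once no cone remains, the instance consists of equations only. So the algorithm is correct if it terminates.

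Step~(1) takes $O(m)$ time. During step~(2) we keep doubly linked lists of the trivial cones and of the sources. An exchange affects $O(\lambda)$ cones and pipes, and a bypass affects $O(1)$ of them, so these lists cause no asymptotic overhead. We charge the time for step~(2) to the nonnegative potential
\[
\Phi=\sum_{\text{pipes }\rho}(\deg\rho-3)\ln\deg\rho .
\]

After step~(1), each pipe is either an input pipe or has an end at a node of a cone $C_x$ whose apex $x$ is matched in the input. The degrees of these apexes sum to at most $2D$. By Lemma~\ref{le:cone}(a), the values $\deg\rho-3$ therefore sum to at most $3D$. By Lemma~\ref{le:cone}(b), all pipes have degree at most $\Delta$. Hence initially $\Phi\le3D\ln\Delta$.

A bypass of degree $k\ge4$ takes $O(k)$ time and lowers $\Phi$ by $(k-3)\ln k\ge k/4$. An exchange takes $O(\lambda)$ time by Lemma~\ref{le:time}. By Lemma~\ref{le:progress}, it lowers $\Phi$ by at least
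\[
(k-3)\ln k-(k-3)\ln\Bigl(k-\frac\lambda4\Bigr)
\;\ge\;(k-3)\,\frac{\lambda}{4k}
\;\ge\;\frac{\lambda}{16}.
\]
Thus step~(2) terminates after $O(D\log\Delta)$ time.

The number of variables and equations is bounded by the time spent so far. Step~(3) takes time linear in this number: fix one variable in each component of the graph of equations, propagate the values, and check every equation. Finally, $D\le m$, because no vertex belongs to two pipes. \qed

\subparagraph{Proof of Theorem~\ref{th:main}.}
If $G$ has more than $3n$ edges, it is not planar and we reject. Otherwise, Lemma~\ref{le:reduction} gives an instance with $m=O(n+d)$ and $D=d$, whose pipes have degree at most $\Delta$. Theorem~\ref{th:sync} solves it in $O(n+d\log\Delta)$ time. In a flat c-graph each edge leaves at most two clusters, so $d\le6n$. \qed

\section{From Testing to Embedding}\label{se:embedding}

A solution can be recovered by running Algorithm~1 backwards. The only difficulty is to undo an exchange without reading all of $H$.

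\begin{theorem}\label{th:embedding}
A solution of a positive instance of \SYNC{} can be computed within the time bound of Theorem~\ref{th:sync}.
\end{theorem}

\begin{proof}
Log all changes to memory while running Algorithm~1, and fix an assignment that satisfies the final equations. This determines the rotation of every rigid vertex that ever existed. We undo the operations in reverse order and maintain a solution, with rotations stored as doubly linked cyclic lists.

A bypass is undone in $O(k)$ time, by copying the rotation of a partner or by using the invariant order given above. Step~(1) is undone in $O(m)$ time, following the proof of Lemma~\ref{le:split}. It remains to undo an exchange in $O(\lambda)$ time. We use the notation of Lemma~\ref{le:time}.

The matched vertices of $K$ have rotations, since they are apexes after the exchange. The others are rigid or have degree at most $2$. By the proof of Lemma~\ref{le:split}, these rotations form an embedding of $K$. We must find rotations at $u$ and $v$. If $|H|\le4$, Lemma~\ref{le:join} does this in $O(\lambda)$ time.

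Otherwise, let $K_0$ be the component of $K$ containing $H$. The edges of $H$ divide the sphere into \emph{lenses}, one after each edge of $H$ in the rotation at $x$. Only $O(\lambda)$ lenses contain other edges of $K_0$. We find these lenses by reading the neighbors, in the rotations at $x$ and $y$, of the edges outside $H$. A search of $K_0-\{x,y\}$ then gives their contents. This takes $O(\lambda)$ time.

For a nonempty lens that follows $e\in H$, apply the construction in Lemma~\ref{le:join} to its contents together with $x$, $y$, and $e$. That construction does not use the degree condition on nodes. The resulting curve crosses $e$ once. When we double $e$ to recover the lens, the curve gives an arc from one side of the lens to the other. This arc crosses each cross edge inside the lens once and meets no tree edge. Together with arcs across the empty lenses, these arcs form a curve for $K_0$ as in Lemma~\ref{le:join}.

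Hence a suitable rotation at $u$ arises from the cyclic order of $H$ by inserting one sequence for each nonempty lens, and then one interval for each other component of $K$. The order of $H$ is already available in the record of $u$. It is the rotation at $x_\beta$ with the $O(\lambda)$ entries outside $H$ removed, since both orders reverse that of $H$ at $x$. The same holds for $v$. Thus only $O(\lambda)$ list operations are needed.
\end{proof}

For the instance of Lemma~\ref{le:reduction}, a solution consists of an embedding of $G$ and the cyclic order of the crossings on each cluster boundary, as promised after Theorem~\ref{th:main}.

\section{Problems Related to Clustered Planarity}\label{se:related}

\subparagraph{Deep hierarchies.}
If $\mathcal T$ has height $h$, each edge leaves fewer than $2h$ clusters. Theorem~\ref{th:main} therefore gives the following.

\begin{corollary}
\CP{} can be solved in $O(nh\log n)$ time for c-graphs of height $h$, and in $O(n^2\log n)$ time for all c-graphs.
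\end{corollary}

In terms of $n$ alone, the bound $O(n+d\Delta)$ of~\cite{FR} is cubic. For embedded non-flat c-graphs, the algorithm of~\cite{DEGG} takes $O(4^{4\omega+\log\omega}n+n^2)$ time when a carving decomposition is supplied. If $\omega$ is small and $d$ is nearly quadratic, that bound can still be better than ours, by at most a logarithmic factor.

\subparagraph{Other constrained planarity problems.}
Bl\"asius, Fink, and Rutter~\cite{BFR} give linear-time reductions to \SYNC{} from three further problems:
\begin{itemize}
\item \textsc{Atomic Embeddability}, introduced in~\cite{FT};
\item \textsc{Connected SEFE}, which asks for planar drawings of two graphs that agree on their connected common subgraph;
\item \textsc{Partially PQ-Constrained Planarity}, in which a PQ-tree at each vertex restricts the cyclic order of a subset of its edges.
\end{itemize}
The previous bounds for these problems are quadratic in the worst case~\cite{BFR,FR}. Theorem~\ref{th:sync} improves all of them.

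\begin{corollary}
Each of these three problems can be solved in $O(N\log N)$ time on inputs of size $N$.
\end{corollary}

\section{Conclusions}

We have shown that \SYNC{}, and with it \CP{} for flat c-graphs, can be solved in $O(n\log n)$ time on inputs of size $n$. The algorithm uses only linked lists, planarity testing, and static SPQR-trees.

The ideal result would be an $O(n)$-time test for all c-graphs, and ours falls short of it in two ways. First, a logarithmic factor remains, as it does for weak embeddings~\cite{AFT}. Second, our bound depends on $d$, which can be quadratic in $n$ for deep hierarchies. Listing all crossings takes $\Omega(d)$ time, but merely deciding c-planarity need not. We leave open whether either cost can be removed.

\begin{thebibliography}{99}

\bibitem{AFT}
H.~A. Akitaya, R.~Fulek, and C.~D. T\'oth.
Recognizing weak embeddings of graphs.
\emph{ACM Trans. Algorithms}, 15(4):50:1--50:27, 2019.

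\bibitem{BFR}
T.~Bl\"asius, S.~D. Fink, and I.~Rutter.
Synchronized planarity with applications to constrained planarity problems.
\emph{ACM Trans. Algorithms}, 19(4):34:1--34:23, 2023. arXiv:2007.15362.

\bibitem{BRcd}
T.~Bl\"asius and I.~Rutter.
A new perspective on clustered planarity as a combinatorial embedding problem.
\emph{Theor. Comput. Sci.}, 609:306--315, 2016.

\bibitem{BRpq}
T.~Bl\"asius and I.~Rutter.
Simultaneous PQ-ordering with applications to constrained embedding problems.
\emph{ACM Trans. Algorithms}, 12(2), 2016. arXiv:1112.0245.

\bibitem{Car}
J.~Carmesin.
Embedding simply connected 2-complexes in 3-space.
Series of preprints, 2017.

\bibitem{CDFPP}
P.~F. Cortese, G.~Di~Battista, F.~Frati, M.~Patrignani, and M.~Pizzonia.
C-planarity of c-connected clustered graphs.
\emph{J. Graph Algorithms Appl.}, 12(2):225--262, 2008.

\bibitem{DEGG}
G.~Da~Lozzo, D.~Eppstein, M.~T. Goodrich, and S.~Gupta.
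C-planarity testing of embedded clustered graphs with bounded dual carving-width.
arXiv:1910.02057, 2019.

\bibitem{Dah}
E.~Dahlhaus.
A linear time algorithm to recognize clustered graphs and its parallelization.
In \emph{LATIN '98}, LNCS 1380, pages 239--248, 1998.

\bibitem{DF}
G.~Di~Battista and F.~Frati.
Efficient c-planarity testing for embedded flat clustered graphs with small faces.
\emph{J. Graph Algorithms Appl.}, 13(3):349--378, 2009.

\bibitem{DT}
G.~Di~Battista and R.~Tamassia.
On-line planarity testing.
\emph{SIAM J. Comput.}, 25(5):956--997, 1996.

\bibitem{FCE}
Q.-W. Feng, R.~F. Cohen, and P.~Eades.
Planarity for clustered graphs.
In \emph{ESA '95}, LNCS 979, pages 213--226, 1995.

\bibitem{FR}
S.~D. Fink and I.~Rutter.
Maintaining triconnected components under node expansion.
arXiv:2301.03972, 2023.

\bibitem{FT}
R.~Fulek and C.~D. T\'oth.
Atomic embeddability, clustered planarity, and thickenability.
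\emph{J. ACM}, 69(2):13:1--13:34, 2022.

\bibitem{GM}
C.~Gutwenger and P.~Mutzel.
A linear time implementation of SPQR-trees.
In \emph{GD 2000}, LNCS 1984, pages 77--90, 2001.

\bibitem{HT73}
J.~E. Hopcroft and R.~E. Tarjan.
Dividing a graph into triconnected components.
\emph{SIAM J. Comput.}, 2(3):135--158, 1973.

\bibitem{HT74}
J.~E. Hopcroft and R.~E. Tarjan.
Efficient planarity testing.
\emph{J. ACM}, 21(4):549--568, 1974.

\bibitem{Len}
T.~Lengauer.
Hierarchical planarity testing algorithms.
\emph{J. ACM}, 36(3):474--509, 1989.

\end{thebibliography}

\end{document}
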